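\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\II}{\mathbf{1}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\step}[1]{\par\medskip\noindent{\bf\boldmath #1}\par\nopagebreak\smallskip}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}{Remark}

\title{Exponential concentration for First Passage Percolation through a Gaussian moment inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bena\"im and Rossignol \cite{BR}: for nearly gamma edge times, the passage time from $0$ to $v$ is exponentially concentrated on the scale $\sqrt{|v|/\log|v|}$. We estimate its moments directly. The only results used without proof are the Gaussian covariance identity and Nelson's hypercontractive inequality.

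\medskip
\noindent{\bf R\'esum\'e.} Nous donnons une preuve courte du th\'eor\`eme de Bena\"im et Rossignol \cite{BR}: pour des temps d'ar\^etes de loi presque gamma, le temps de passage de $0$ \`a $v$ est exponentiellement concentr\'e \`a l'\'echelle $\sqrt{|v|/\log|v|}$. Ses moments sont estim\'es directement, au moyen de l'identit\'e de covariance gaussienne et de l'in\'egalit\'e de Nelson.
\end{abstract}

\section{Introduction}

First Passage Percolation, which goes back to Hammersley and Welsh \cite{HW}, is the study of the random metric obtained by giving independent lengths to the edges of a lattice. Fix $d\geq 2$, write $E$ for the set of nearest-neighbour edges of $\ZZ^d$, and let the edge times $x=(x_e)_{e\in E}$ have law $\mu=\nu^{\otimes E}$, where $\nu$ is a probability measure on $\RR_+$. The time of a path is the sum of the times of its edges, and $d_x(u,w)$ is the infimum of the times of the paths from $u$ to $w$. Our subject is the deviation from its mean of
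$$f_v(x)=d_x(0,v)\;,$$
when the $L^1$-norm $|v|$ of the vertex $v$ is large.

Under an exponential moment assumption, Kesten \cite{Kesten93} obtained exponential tails on the scale $\sqrt{|v|}$, and Talagrand \cite{Tal95} obtained Gaussian ones. Benjamini, Kalai and Schramm \cite{BKS} were the first to go below this scale. For edge times taking two positive values, they deduced from an inequality of Talagrand \cite{Tal94} that the variance is $O(|v|/\log|v|)$. Bena\"im and Rossignol \cite[Theorem 5.4]{BR} then proved the corresponding tail estimate,
\begin{equation}
\label{eqmain}
\mu\left(|f_v-\EE(f_v)|>t\sqrt{\frac{|v|}{\log|v|}}\right)\leq C_1\exp(-C_2t)\;,
\end{equation}
for $t\leq|v|$ and for the laws with an exponential moment which they call nearly gamma. Damron, Hanson and Sosoe \cite{DHS} extended (\ref{eqmain}) to all $t$, and to all laws with an exponential moment whose atom at zero is subcritical. A power of $|v|$ has recently been gained in rotationally invariant continuum models \cite{BSS,AB}, but on $\ZZ^d$ we know of no unconditional improvement of the scale in (\ref{eqmain}).

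For the variance alone, a short Gaussian argument is available; see Chatterjee \cite[Chapter 5]{Cha14}. The proofs of (\ref{eqmain}) are much longer. Both \cite{BR} and \cite{DHS} apply the entropy inequality of Falik and Samorodnitsky \cite{FS} to the martingale increments of an exponential of the passage time, and end with a recursion on the Laplace transform. The geometric quantities then come multiplied by this exponential, from which they must be separated. To do so, \cite{BR} uses a Herbst-type argument, second moment bounds on geodesics and a smooth truncation of $\nu$. The proof in \cite{DHS} goes through a Bernoulli encoding and greedy lattice animals.

Here we prove the theorem of Bena\"im and Rossignol without any of these tools (Theorem \ref{theoFPP}). The point is to work with moments. In the $p$-th moment, the gradient is separated from the function by H\"older's inequality, and the gain given by hypercontractivity in $L^2$ is carried to $L^p$ by interpolation. Each operation costs a factor $\sqrt p$, and moments of order $p$ mean exponential tails. As a result, we need only two first moment estimates on geodesics, each proved in a few lines.

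The ingredients have the following origins. Combining the covariance identity with hypercontractivity is the semigroup proof of Talagrand's inequality \cite{CL,Cha14}. Tanguy \cite{Tanguy} applied it to exponentials to get tail bounds for Gaussian maxima, and $L^p$ forms of Talagrand's inequality are studied in \cite{CE}. Testing a covariance formula against $f^{p-1}$ is a standard device; see for instance \cite{Cha07}. The Gaussian change of variables is that of \cite{BR}. Averaging over translations and bounding the part of a geodesic inside a small box are ideas of \cite{BKS}, and we use the deterministic average of \cite{AZ,Sodin,DHS}. Our bound on the length of a geodesic is an easy case of the counting estimate of Kesten \cite[Proposition 5.8]{Kesten86}. What we add is Proposition \ref{propmoment}, with its linear dependence on $p$, and the short route from it to (\ref{eqmain}).

Section \ref{secmoment} contains the moment inequality. In Section \ref{secchange} we write nearly gamma variables as functions of Gaussian ones. The concentration theorem is stated and proved in Section \ref{secFPP}.

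\paragraph{Notation}
Functions on $\RR^N$ are regarded as random variables under the standard Gaussian measure. For a random variable or random vector $u$, we put $\|u\|_p=\EE(|u|_2^p)^{1/p}$, where $|\cdot|_2$ is the Euclidean norm. The standard Gaussian density on $\RR$ and its distribution function are $g$ and $G$. The number of edges of a path $\gamma$ is $|\gamma|$.

\section{A moment inequality for the Gaussian measure}
\label{secmoment}

Let $\xi$ be a standard Gaussian vector in $\RR^N$. For $\rho\in[0,1]$, define the operator
$$U_\rho u(y)=\EE\left(u\big(\rho y+\sqrt{1-\rho^2}\,\xi\big)\right)\;,$$
which acts coordinatewise on vector-valued functions. By Jensen's inequality, $\|U_\rho u\|_p\leq\|u\|_p$ for every $p\geq1$, in the vector-valued case as well. We use two classical facts.

The first is the covariance identity (see \cite{BGH}). If $u,w$ and their weak gradients are square integrable, then
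\begin{equation}
\label{eqcov}
\Cov(u,w)=\int_0^1\EE\big(\langle\nabla u,U_\rho\nabla w\rangle\big)\;d\rho\;.
\end{equation}
(If $u_k,w_k$ are the Hermite components of degree $k$, the integrand is $\sum_{k\geq1}k\rho^{k-1}\EE(u_kw_k)$.) The second is Nelson's inequality \cite{Nelson}: for every real-valued $u\in L^2$,
\begin{equation}
\label{eqnelson}
\|U_\rho u\|_2\leq\|u\|_{1+\rho^2}\;.
\end{equation}

\begin{prop}
\label{propmoment}
Let $f:\RR^N\to\RR$ be locally Lipschitz, with a gradient of at most polynomial growth. Let $p\geq2$ be an even integer, $K>0$ and $0<\varepsilon<1$. Suppose that
$$\|\nabla f\|_{2p}\leq K\qquad\mbox{and}\qquad\sum_{i=1}^N\|\partial_if\|_1^2\leq\varepsilon^2K^2\;.$$
Then
$$\|f-\EE(f)\|_p\leq\frac{(p-1)K}{\sqrt{\log(1/\varepsilon)}}\;.$$
\end{prop}

\begin{proof}
Fix $\rho\in\,]0,1[$ and put $\theta=\frac{1-\rho^2}{1+\rho^2}\geq1-\rho$. Since $\frac1{1+\rho^2}=\theta+\frac{1-\theta}{2}$, inequality (\ref{eqnelson}) and H\"older's inequality give $\|U_\rho\partial_if\|_2\leq\|\partial_if\|_1^{\theta}\|\partial_if\|_2^{1-\theta}$. Squaring, and using H\"older's inequality for the sum over $i$, we get
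$$\|U_\rho\nabla f\|_2^2\leq\Big(\sum_i\|\partial_if\|_1^2\Big)^{\theta}\Big(\sum_i\|\partial_if\|_2^2\Big)^{1-\theta}\leq K^2\varepsilon^{2(1-\rho)}\;.$$
We also have $\|U_\rho\nabla f\|_{2p}\leq K$. Interpolating between $L^2$ and $L^{2p}$,
\begin{equation}
\label{eqinterpolation}
\|U_\rho\nabla f\|_p\leq\|U_\rho\nabla f\|_2^{\frac1{p-1}}\,\|U_\rho\nabla f\|_{2p}^{\frac{p-2}{p-1}}\leq K\varepsilon^{\frac{1-\rho}{p-1}}\;.
\end{equation}
We may assume that $\EE(f)=0$. Apply (\ref{eqcov}) to $u=f^{p-1}$ and $w=f$, then H\"older's inequality and (\ref{eqinterpolation}):
\begin{align*}
\|f\|_p^p&=(p-1)\int_0^1\EE\big(f^{p-2}\langle\nabla f,U_\rho\nabla f\rangle\big)\;d\rho\\
&\leq(p-1)\,\|f\|_p^{p-2}\,\|\nabla f\|_p\int_0^1K\varepsilon^{\frac{1-\rho}{p-1}}\;d\rho
\;\leq\;\|f\|_p^{p-2}\,\frac{(p-1)^2K^2}{\log(1/\varepsilon)}\;.
\end{align*}
Since $\|f\|_p$ is finite, this is the required bound.
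\end{proof}

\section{From Gaussian to nearly gamma variables}
\label{secchange}

The following class of laws is that of \cite[Definition 5.1]{BR}. It contains the gamma, beta and uniform distributions.

\begin{defi}
Let $\nu$ be a probability measure on $\RR_+$ with density $h$ and distribution function $H$, and put $I=\{y\geq0:h(y)>0\}$. One calls $\nu$ \emph{nearly gamma} if $I$ is an interval, the restriction of $h$ to $I$ is continuous, and there is $A>0$ such that
$$\forall y\in I,\quad\psi(y):=\frac{g\circ G^{-1}(H(y))}{h(y)}\leq A\sqrt y\;.$$
\end{defi}

\begin{lemm}
\label{lemphi}
Let $\nu$ be nearly gamma. There is a positive $C^1$ function $\varphi$ on $\RR$ which maps the standard Gaussian measure to $\nu$ and satisfies
\begin{equation}
\label{eqphi}
0\leq\varphi'\leq A\sqrt\varphi\;.
\end{equation}
Moreover, $\varphi'$ grows at most linearly, and $M:=\int\exp(\delta y)\;d\nu(y)$ is finite for some $\delta>0$.
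\end{lemm}

\begin{proof}
The function $H$ is an increasing $C^1$ diffeomorphism from the interior of $I$ onto $]0,1[$. Take $\varphi=H^{-1}\circ G$. It maps the Gaussian measure to $\nu$, and $\varphi'=g/(h\circ\varphi)=\psi\circ\varphi$, which gives (\ref{eqphi}). Hence $\sqrt\varphi$ is $A/2$-Lipschitz, so that $\varphi(s)\leq2\varphi(0)+A^2s^2/2$. The last two claims follow, with $\delta=1/(2A^2)$.
\end{proof}

\section{Application to First Passage Percolation}
\label{secFPP}

We now come to the main result. It contains \cite[Theorem 5.4]{BR}: the exponential moment assumed there is automatic by Lemma \ref{lemphi}, and we do not require $t\leq|v|$.

\begin{theo}
\label{theoFPP}
Let $d\geq2$, let $\nu$ be nearly gamma and let $\mu=\nu^{\otimes E}$. There are positive constants $C_1$ and $C_2$, depending only on $d$ and $\nu$, such that for every $v\in\ZZ^d$ with $|v|\geq2$ and every $t>0$,
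$$\mu\left(|f_v-\EE(f_v)|>t\sqrt{\frac{|v|}{\log|v|}}\right)\leq C_1\exp(-C_2t)\;.$$
\end{theo}

\begin{proof}
Write $n=|v|$ and $x_e=\varphi(\xi_e)$, where the $\xi_e$ are independent standard Gaussian variables. All derivatives are taken with respect to the $\xi_e$. Constants depend only on $d$ and $\nu$, and $C$ may change from line to line. We shall prove that for every even integer $p\geq2$,
\begin{equation}
\label{eqgoal}
\|f_v-\EE(f_v)\|_p\leq C_*\,p\,\sqrt{\frac n{\log n}}\;.
\end{equation}

First, let $S$ be the time of a fixed self-avoiding path with at most $k$ edges, and let $q=\max(k,p)$. Since $y\leq\exp(y)$, we have $\EE((\delta S/q)^q)\leq\EE(\exp(\delta S))\leq M^q$. Thus, with $C_0=M/\delta$,
\begin{equation}
\label{eqpath}
\|S\|_p\leq C_0\max(k,p)\;.
\end{equation}
In particular $\|f_v\|_p\leq C_0\max(n,p)$, which gives (\ref{eqgoal}) when $p>n$ or when $n$ is bounded. From now on, we assume that $p\leq n$ and that $n$ is larger than a suitable constant.

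Put $m=\lceil n^{1/4}\rceil$ and $B=\{0,\ldots,m-1\}^d$. In order to work with finitely many variables, fix an integer $R\geq n$ and let $\Lambda=\{-R,\ldots,R\}^d$. For $z\in B$, let $T_z$ be the least time of a self-avoiding path from $z$ to $z+v$ inside $z+\Lambda$. We shall apply Proposition \ref{propmoment} to
$$F_R=\frac1{m^d}\sum_{z\in B}T_z\;.$$
Each $T_z$ is a minimum of finitely many $C^1$ functions whose gradients grow at most linearly, so $F_R$ has the required regularity. As $\nu$ has no atom, the minimum is almost surely attained by a single path $\gamma_z$. In that case $\partial_eT_z=\varphi'(\xi_e)\II_{e\in\gamma_z}$, and (\ref{eqphi}) gives
\begin{equation}
\label{eqderivative}
0\leq\partial_eT_z\leq A\sqrt{x_e}\,\II_{e\in\gamma_z}\;.
\end{equation}

\step{Bound on $\|\nabla F_R\|_{2p}$}

By (\ref{eqderivative}), $|\nabla T_z|_2^2\leq A^2T_z$. Some path with $n$ edges joins $z$ to $z+v$ in $z+\Lambda$, so $\|T_z\|_p\leq C_0n$ by (\ref{eqpath}). The triangle inequality yields
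\begin{equation}
\label{eqK}
\|\nabla F_R\|_{2p}\leq K:=A\sqrt{C_0n}\;.
\end{equation}

\step{Bound on the length of $\gamma_0$}

Since $\nu(\{0\})=0$, we can choose $\lambda>0$ with $\EE(2^{-\lambda x_e})\leq1/(8d)$. At most $(2d)^k$ self-avoiding paths with $k$ edges start at $0$, and $\gamma_0$ is one of them for some $k\geq 1$. Therefore
$$\EE\big(2^{|\gamma_0|-\lambda T_0}\big)\leq\sum_{k\geq1}(2d)^k\,2^k\,(8d)^{-k}=1\;,$$
and Jensen's inequality gives
\begin{equation}
\label{eqlength}
\EE(|\gamma_0|)\leq\lambda\,\EE(T_0)\leq Cn\;.
\end{equation}

\step{Bound on the time spent by $\gamma_0$ in a cube}

Let $Q$ be a translate of $\{0,\ldots,m\}^d$, and write $e\subset Q$ when both endpoints of $e$ are in $Q$. If $\gamma_0$ meets $Q$, its first and last vertices in $Q$ are joined, inside the box $Q\cap\Lambda$, by a path with at most $dm$ edges. By minimality, the portion of $\gamma_0$ between these two vertices takes no more time than this path. Hence
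$$\sum_{e\subset Q}x_e\II_{e\in\gamma_0}\leq dm\,\max_{e\subset Q}x_e\;.$$
By Jensen's inequality, $\exp(\delta\,\EE(\max_{e\subset Q}x_e))\leq\sum_{e\subset Q}\EE(\exp(\delta x_e))\leq d(m+1)^dM$. It follows that
\begin{equation}
\label{eqcube}
\sum_{e\subset Q}\EE(x_e\II_{e\in\gamma_0})\leq Cm\log m\;.
\end{equation}

\step{Bound on $\sum_e\|\partial_eF_R\|_1^2$}

From (\ref{eqderivative}) and the Cauchy--Schwarz inequality,
$$\|\partial_eF_R\|_1^2\leq A^2\left(\frac1{m^d}\sum_{z\in B}\EE(x_e\II_{e\in\gamma_z})\right)\left(\frac1{m^d}\sum_{z\in B}\PP(e\in\gamma_z)\right)\;.$$
By translation invariance, $\EE(x_e\II_{e\in\gamma_z})=\EE(x_{e-z}\II_{e-z\in\gamma_0})$. The edges $e-z$, $z\in B$, are distinct and lie in one cube $Q$ as above. So, by (\ref{eqcube}), the first bracket is at most $Cm^{1-d}\log m$ for every $e$. The sum over $e$ of the second bracket equals $\EE(|\gamma_0|)$. Using (\ref{eqlength}) and $d\geq2$, we find that for $n$ larger than a constant,
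\begin{equation}
\label{eqinfluences}
\sum_e\|\partial_eF_R\|_1^2\leq Cn\,\frac{\log m}m\leq n^{-1/5}K^2\;.
\end{equation}

\step{End of the proof}

By (\ref{eqK}) and (\ref{eqinfluences}), Proposition \ref{propmoment} applies with $\varepsilon=n^{-1/10}$ and gives
$$\|F_R-\EE(F_R)\|_p\leq Cp\sqrt{\frac n{\log n}}\;,$$
with $C$ independent of $R$. As $R$ tends to infinity, $F_R$ decreases to $F=m^{-d}\sum_{z\in B}d_x(z,z+v)$. By dominated convergence, the same bound holds for $F$. Now $\EE(F)=\EE(f_v)$ by translation invariance, and
$$|F-f_v|\leq\frac1{m^d}\sum_{z\in B}\big(d_x(0,z)+d_x(v,v+z)\big)\;.$$
By (\ref{eqpath}), this implies $\|F-f_v\|_p\leq2C_0\max(dm,p)\leq Cp\sqrt{n/\log n}$, and (\ref{eqgoal}) is proved.

Finally, for $t\geq4C_*$, let $p$ be the largest even integer not exceeding $t/(2C_*)$. Markov's inequality and (\ref{eqgoal}) give
$$\mu\left(|f_v-\EE(f_v)|>t\sqrt{\frac n{\log n}}\right)\leq\left(\frac{C_*p}t\right)^p\leq2^{-p}\leq4\cdot2^{-t/(2C_*)}\;.$$
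For $t<4C_*$, the last expression exceeds $1$. The theorem follows, with $C_1=4$ and $C_2=(\log2)/(2C_*)$.
\end{proof}

\begin{rem}
Of the law $\nu$, we have used only that it has no atom and that it is the image of the Gaussian measure by a positive $C^1$ function satisfying (\ref{eqphi}). Some smoothness of this kind is needed in our argument. For other laws, in particular discrete ones, we refer to \cite{DHS}.
\end{rem}

\end{document}
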